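\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Hensley theorem for quotients of $(\epsilon,\delta)$-lc singularities]
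{A Hensley theorem for finite quotients of $(\epsilon,\delta)$-log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the quotient of an $(\epsilon,\delta)$-lc singularity by a finite group $G$ acting freely in codimension one. We prove that if $X$ is Gorenstein and has one crepant divisor over its closed point, then it has at least $c|G|$ of them, where $c>0$ depends only on the dimension, $\epsilon$ and $\delta$. A weighted version holds for divisors of log discrepancy less than one, with no Gorenstein assumption. This proves the local boundedness conjecture of Han and Liu for all such quotients. The conjecture for arbitrary singularities remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\cc$, and all singularities have dimension at least two.

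Han, Liu and Moraga proved that $\epsilon$-lc singularities of fixed dimension which admit a $\delta$-plt blow-up are bounded up to deformation \cite{HLM}. It is now known that these $(\epsilon,\delta)$-lc singularities are exactly those whose local volume is bounded below \cite{HLQ,XZ24}. One would like to deduce the existence of $\delta$ from log discrepancies alone. A lower bound on them is not enough, as the surface singularities $A_m$ show.

In their work on termination of flips, Han and Liu singled out the \emph{exceptionally non-canonical} (enc) singularities \cite{HL}. These have exactly one exceptional divisor of log discrepancy at most one, and its log discrepancy is less than one. Han and Liu conjectured that $\epsilon$-lc enc singularities have local volume bounded below. For toric singularities this comes down to Hensley's theorem: a lattice polytope with $k\geq1$ interior lattice points has bounded volume \cite{Hen}. Lagarias and Ziegler showed that the bound is linear in $k$ \cite{LZ}.

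The simplest way to make the local volume small is to divide by a large finite group. Our main result is a Hensley theorem, with a linear bound, for singularities obtained in this way. For a klt singularity $x\in X$ put
\[
\mathcal N(x,X):=\sum_E \frac{1}{A_X(E)},
\]
where $A_X$ denotes the log discrepancy and $E$ runs over the prime divisors over $X$ with center $x$ and $A_X(E)\le1$. If $X$ is Gorenstein, this is the number of crepant divisors with center $x$.

\begin{theorem}\label{thm:main}
Fix $n$ and $\epsilon,\delta>0$. There is $c>0$ with the following property. Let $x'\in X'$ be an $n$-dimensional $(\epsilon,\delta)$-lc singularity. Let $G$ be a finite group acting on $x'\in X'$ freely in codimension one, with quotient $x\in X$. Assume that $\mld_x(X)<1$, or that $X$ is Gorenstein and $\mld_x(X)=1$. Then
\[
\mathcal N(x,X)\geq c\,|G|.
\]
\end{theorem}

The group need not be abelian, and neither $X'$ nor $X$ need carry a torus action.

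\begin{corollary}\label{cor:bounded}
In Theorem \ref{thm:main}, assume moreover that $X$ is $\epsilon$-lc and that at most $k$ divisors with center $x$ have log discrepancy at most one. Then $|G|$ is bounded, and $x\in X$ is $(\epsilon,\delta')$-lc, in terms of $n,\epsilon,\delta$ and $k$. In particular, $\epsilon$-lc enc singularities which are such quotients are bounded up to deformation.
\end{corollary}

For $X'=\cc^n$ we obtain a statement about finite groups.

\begin{corollary}\label{cor:groups}
If a finite group $G\subset {\rm SL}_n(\cc)$ contains an element of age one without eigenvalue one, then such elements form at least $c(n)|G|$ conjugacy classes.
\end{corollary}

Minimal log discrepancies of quotients have mostly been studied from the point of view of the ascending chain condition. See Borisov \cite{Bor} for cyclic quotients, Nakamura and Shibata \cite{NS} for linear quotients, and Moraga \cite{Mor} for quotients of arbitrary klt singularities by large groups.

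Theorem \ref{thm:main} follows from a criterion which makes no reference to a group, Theorem \ref{thm:criterion}. It says that a single crepant divisor produces many others, provided the smallness of the local volume is accounted for by a cone of log canonical places. This proviso can fail (Example \ref{ex:elliptic}), so our results fall short of the full conjecture of Han and Liu.

Here is an outline of the proof. The stable degeneration of $X'$ gives a toroidal stratum $\Sigma$ on a model of $X$, whose lattice is very fine when $G$ is large. The crepant divisor $E$ need not be a log canonical place, and a priori it has nothing to do with $\Sigma$. We run a $(-E)$-MMP and stop at the first step which touches $\Sigma$. If that step involves the generic point of $\Sigma$, a $\mathbb P^1$-fibration shows that the cone of $\Sigma$ already contains many crepant divisors. Otherwise $E$ meets $\Sigma$ after the step. We then use the Cox ring of the step to translate $E$ by short lattice vectors.

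Making a divisor of small log discrepancy meet a log canonical center is the idea behind precise inversion of adjunction for log discrepancies at most one \cite[Ch.~17]{K+}. The analysis of the first case is modeled on Koll\'ar's $\mathbb P^1$-links \cite[\S4.4]{Kol13}.

\section{Preliminaries}

We follow the conventions of \cite{KM,Kol13}. A singularity $x\in X$ is a closed point of an affine variety, which we shrink freely.

\subsection{Local volumes}
The local volume $\hvol(x,X,\Delta)$ of a klt singularity is the infimum of $A_{X,\Delta}(v)^n\operatorname{vol}(v)$ over the valuations $v$ with center $x$. A singularity is \emph{$(\epsilon,\delta)$-lc} if it is $\epsilon$-lc and admits a $\delta$-plt blow-up \cite{HLM}.

\begin{theorem}\label{thm:volumes}
The following hold for $n$-dimensional klt singularities.
\begin{enumerate}
\item The local volume is at most $n^n$. It does not decrease when one passes to a point of a crepant birational model with effective boundary \cite{LX}.
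\item Under a crepant finite Galois cover of germs, the local volume is multiplied by the degree \cite{XZ21}.
\item The infimum is attained by a valuation which is unique up to scaling. Its graded ring defines a K-semistable Fano cone with the same volume \textup{(}see \cite{XZ25} and the references there\textup{)}. K-semistable Fano cones with volume bounded below form a bounded family \cite{XZ24}.
\item A set of singularities has local volumes bounded below if and only if they are $(\epsilon,\delta)$-lc for some fixed $\epsilon,\delta>0$ \cite{HLQ,XZ24}.
\end{enumerate}
\end{theorem}

By (1) and (2), a finite subgroup of the local class group of a klt pair has order at most $n^n/\hvol$.

\subsection{Log canonical centers and Fano type morphisms}
We use the MMP for morphisms of Fano type \cite{BCHM}, together with the following results.

\begin{theorem}\label{thm:tools}
Let $f\colon Y\to Z$ be a projective birational contraction of $n$-folds. Let $(Y,S)$ be an lc pair with $S$ reduced.
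\begin{enumerate}
\item An intersection of lc centers is a union of lc centers. If $-(K_Y+S)$ is $f$-ample, then every union of lc centers has connected fibers over $Z$ \cite{Amb,Fuj}.
\item If $Y$ is of Fano type over $Z$ and $-(K_Y+S)$ is $f$-nef, then locally over $Z$ there is an lc pair $(Y,S^+)$ with $S^+\geq S$ and $m_0(K_Y+S^+)\sim0$, where $m_0$ depends only on $n$ \cite{Bir}.
\item If $Y$ is $\qq$-factorial and of Fano type over an affine $Z$, then the multisection ring of finitely many Weil divisors, some combination of which is $f$-ample, is finitely generated and of klt type. In particular it is normal and Cohen--Macaulay \cite{GOST,BM}.
\end{enumerate}
\end{theorem}

The \emph{rank} of an lc germ $x\in(X,B)$ is the largest codimension of a stratum of a dlt modification. If $S$ is an lc place with center $x$, then the rank is one more than the rank of the pair induced on $S$ by adjunction. This holds because all minimal strata over $x$ have the same dimension \cite[Theorem 4.40]{Kol13}.

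\subsection{Log canonical cones}

\begin{definition}\label{def:cone}
Let $x\in X$ be a Gorenstein klt singularity. A \emph{maximal lc cone} consists of an lc pair $(X,B)$ of rank $l$, a projective birational morphism $W\to X$ from a normal variety, a point $o\in W$ of codimension $l$, and prime divisors $S_1,\dots,S_l\subset W$ through $o$, such that:
\begin{enumerate}
\item each $S_i$ is an lc place of $(X,B)$ with center $x$;
\item each $S_i$ is $\qq$-Cartier at $o$, and no other exceptional divisor contains $o$.
\end{enumerate}
\end{definition}

Put $S=\sum S_i$. At $o$, the pair $(W,S)$ is an abelian quotient of a simple normal crossing pair, and the strict transform of $B$ avoids $o$ (see \cite[18.22]{K+} and \cite[Proposition 34]{dFKX}). Let $M_o\subset\zz^l$ consist of the vectors $a$ such that $\sum a_iS_i$ is Cartier at $o$, and let $N\supset\zz^l$ be the dual lattice. Write
\[
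A_i:=A_X(S_i),\qquad D:=\sum A_iS_i,\qquad A(\xi):=\sum A_i\xi_i\quad(\xi\in\rr^l).
\]
The primitive vectors $\xi\in N\cap\rr^l_{\geq0}$ correspond to distinct toroidal divisors with center $x$ and log discrepancy $A(\xi)$. In particular $A(N)\subset\zz$.

The \emph{height} of the cone is $\max A_i$, and its \emph{index} is $\iota:=[N:\zz^l]$. The cone is \emph{$\eta$-dense} if every point of $\ker A\subset \rr^l$ is within distance $\eta$ of $N\cap\ker A$.

\begin{lemma}\label{lem:count}
Fix $l$, $K$ and $a_0>0$. There are $\eta,c>0$ with the following property. For an $\eta$-dense cone of height at most $K$, and any $p\in\rr^l$ with $A(p)\geq a_0$, at least $c\iota$ vectors $h\in N\cap\ker A$ satisfy $p+h\in\rr^l_{>0}$.
\end{lemma}

\begin{proof}
The slice $\rr^l_{>0}\cap\{A=A(p)\}$ contains a ball of radius $r=r(l,K,a_0)$. Take $\eta<r/2$. The Voronoi cells of the points of $p+(N\cap\ker A)$ in this ball cover the concentric ball of radius $r/2$. Each cell has volume $O(1/\iota)$, since $[N\cap\ker A:\zz^l\cap\ker A]\geq\iota/K$.
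\end{proof}

\begin{notation}\label{not:model}
Fix a maximal lc cone, and a crepant divisor $E$ with center $x$ which is not one of the $S_i$. A \emph{model} is a $\qq$-factorial variety $Y$, projective and birational over $X$, such that $W\dashrightarrow Y$ is an isomorphism at $o$, and whose exceptional divisors are the $S_i$ and possibly $E$. We write $\Sigma\subset Y$ for the closure of $o$. For $a=(a_0,\dots,a_l)\in\zz^{l+1}$ put
\[
D_a:=a_0E+\sum_{i\geq1} a_iS_i,\qquad\text{and let}\quad M:=\zz\oplus M_o\subset\zz^{l+1}.
\]
Here $E$ is read as $0$ if it is not a divisor on $Y$. Note that $K_Y+S\sim D$.
\end{notation}

\begin{lemma}\label{lem:model}
Let $Y$ be a model, for a cone of height at most $K$.
\begin{enumerate}
\item $Y$ is of Fano type over $X$, the pair $(Y,S)$ is lc, and $\Sigma$ is a minimal lc center of it. Thus $\Sigma$ is normal, and $(K_Y+S)|_\Sigma=K_\Sigma+\Diff_\Sigma$ is klt.
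\item If $\iota\cdot\hvol(x,X)\geq\epsilon$, then there is $q=q(n,K,\epsilon)$ such that $qD_a$ is Cartier along $\Sigma$ for all $a\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma=(1-1/K)B$. The pair $(X,\Gamma)$ is klt, and the $S_i$ and $E$ have log discrepancy at most one for it. So its crepant pull-back $\Gamma_Y$ is effective, and $Y$ is of Fano type over $X$. The crepant pull-back of $B$ is effective and contains $S$. An lc center strictly inside $\Sigma$ would force $(X,B)$ to have rank greater than $l$. This proves (1).

Let $y\in\Sigma$ be a closed point. Since $A_{X,\Gamma}\geq A_X/K$, Theorem \ref{thm:volumes} gives
\[
\hvol(y,Y,\Gamma_Y)\geq K^{-n}\hvol(x,X).
\]
So $E$ and the $S_i$ generate a subgroup of ${\rm Cl}(\oo_{Y,y})$ of order at most $(nK)^n\iota/\epsilon$. Its image in ${\rm Cl}(\oo_{Y,o})$ has order $\iota$. The kernel, which is the image of $M$, therefore has order at most $(nK)^n/\epsilon$.
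\end{proof}

\begin{lemma}\label{lem:nef}
There is a model $Y$ whose exceptional divisors are exactly the $S_i$ and on which $-D$ is nef over $X$.
\end{lemma}

\begin{proof}
Keep $\Gamma$ as above, and take a log resolution of $(X,B)$ dominating $W$. Give it the following boundary: the crepant coefficients of $\Gamma$ along the $S_i$ and along the non-exceptional divisors, and a coefficient very close to one along every other divisor. Run an MMP over $W$. It ends with a variety isomorphic to $W$ at $o$, because $W$ is $\qq$-factorial there and the pair is klt.

Continue the MMP over $X$. The log canonical divisor is equivalent over $X$ to an effective divisor supported exactly on the exceptional divisors other than the $S_i$. These are contracted, and $o$ is not affected.

Finally run a $(-D)$-MMP over $X$. The divisor $-D$ is equivalent over $X$ to the strict transform of $B$, which avoids $o$. So again $o$ is not affected.
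\end{proof}

\section{Examples}

The first example shows that the order of growth in Theorem \ref{thm:main} is optimal. The other two show the limits of the statement.

\begin{example}
The singularity $A_{m-1}=\cc^2/\mu_m$ has $m-1$ crepant divisors.
\end{example}

\begin{example}
The minimal log discrepancy of $X'/G$ need not be attained many times if it exceeds one. Let $m\geq 3$ be odd, and let the dihedral group $G$ of order $2m$ act on $\cc^2\oplus{\rm sgn}^{\oplus3}$.

Lift a divisor over the origin of $\cc^5/G$ to a valuation $v$ on $\cc^5$ extending it, and diagonalize the inertia group. The values of $v$ on the coordinates are positive, and their classes modulo $\zz$ are the weights of an element $g\in G$. The log discrepancy is at least the sum of these values, with equality only for a monomial valuation. The least possible sum is $5$ if $g=1$, is $4$ if $g$ is a rotation, and is $3$ otherwise. The elements of the last kind are all conjugate. So the minimal log discrepancy is $3$, and it is computed by a single divisor for every $m$.
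\end{example}

\begin{example}\label{ex:elliptic}
Theorem \ref{thm:main} can be written as $\mathcal N(x,X)\geq c'/\hvol(x,X)$. This inequality fails for general singularities. Let $X=\{x^3+y^3+z^3=w^{3m}\}$. Blowing up the singular point $m$ times gives a crepant resolution with $m$ exceptional divisors. On the other hand, the weights $(m,m,m,1)$ show that $\hvol(0,X)\leq3/m^2$.
\end{example}

\section{Crepant divisors from log canonical cones}

In this section we prove the following criterion.

\begin{theorem}\label{thm:criterion}
Fix $n$, $K$ and $\epsilon>0$. There are $\eta,c>0$ with the following property. Let $x\in X$ be an $n$-dimensional Gorenstein klt singularity with a crepant divisor $E$ centered at $x$. Suppose that $X$ has an $\eta$-dense maximal lc cone of height at most $K$, whose index satisfies $\iota\cdot\hvol(x,X)\geq\epsilon$. Then $\mathcal N(x,X)\geq c\iota$.
\end{theorem}

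We use Notation \ref{not:model}. A \emph{stratum} is $Y$ itself or an lc center of $(Y,S)$ containing $\Sigma$.

Suppose that $f\colon Y\to Z$ is a birational contraction with $-(K_Y+S)$ $f$-ample. By Theorem \ref{thm:tools}(1), after shrinking $Z$ around $f(\Sigma)$, every lc center is a stratum and
\begin{equation}\label{eq:connected}
\bigcap_iS_i=\Sigma,\qquad \bigcap_i f(S_i)=f(\Sigma).
\end{equation}
So $(Y,S)$ is qdlt there. Its strata are normal, have rational singularities, and have connected fibers over $Z$.

\begin{proposition}\label{prop:fibration}
Let $Y$ be a model, and let $f\colon Y\to Z$ be the contraction of a $(K_Y+S)$-negative extremal ray over $X$. If $o$ lies in the exceptional locus of $f$, then $A(N)=\zz$.
\end{proposition}

We will only need this when $f$ is finite on $\Sigma$, and we assume so both in the statement and in the proof.

\begin{proof}
Localize at $\zeta=f(o)$. Let $T$ be a minimal stratum whose fiber over $\zeta$ has positive dimension. Then $T\neq\Sigma$. Write $(K_Y+S)|_T=K_T+S_T+\Delta_T$, where $S_T$ is the sum of the strata of codimension one in $T$. The divisor $\Delta_T$ avoids $o$.

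The fiber of $T$ over $\zeta$ is connected and contains $o$. Each $S_j$ not containing $T$ meets it in a finite nonempty set. So these $S_j$ are $f$-ample, and the fiber is a curve.

Suppose that $f|_T$ is generically finite. Let $C$ be the normalization of a component through $o$ of the geometric fiber. Let $L$ and $L'$ be the pull-backs to $C$ of $\omega_T$ and $\omega_T(S_T)$, modulo torsion. By Grauert--Riemenschneider vanishing $R^1f_*\omega_T=0$. Since the fiber is a curve, $H^1(C,L)=0$, and hence $\deg L\geq-1$. On the other hand $\deg L'\leq(K_Y+S)\cdot C<0$. At $o$ the sheaf $\omega_T(S_T)$ is invertible, and $\omega_T$ is its product with the ideal of $S_T$. So $\deg L\leq\deg L'-1\leq-2$, a contradiction.

Thus the general fiber $C$ of $f|_T$ is a curve on which $K_T+S_T+\Delta_T$ is negative, and it meets every component of $S_T$. Therefore $C\simeq\mathbb P^1$, and $S_T=\Sigma$ is a section.

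The coefficients of $\Delta_T$ have the form $1-1/m$. Indeed, on $\Spec_Y\bigoplus_a\oo_Y(\sum a_iS_i)$ the preimage of $T$ is a normal complete intersection of Cartier divisors, so it carries no different. Hence $m$ is the index of the generic stabilizer of the torus along $T$ in the stabilizer along the given divisor. Since $\Delta_T\cdot C<1$, the curve $C$ meets $\Delta_T$ in at most one point. Let $m$ be the corresponding integer, with $m=1$ if there is no such point.

For $a\in M_o$, the divisor $m\sum a_iS_i$ is Cartier along $C$. So the vector $\xi=(-mS_i\cdot C)_i$ lies in $N$. Finally,
\[
A(\xi)=-m(K_Y+S)\cdot C=-m\left(-2+1+1-\frac1m\right)=1.\qedhere
\]
\end{proof}

The second case is the following.

\begin{definition}
A \emph{meeting step} is an extremal birational contraction $g\colon Y\to Z$ over $X$ of a model containing $E$, such that $-E$ is $g$-ample and the conditions below hold. Put $Y^-=Z$ if $g$ is divisorial, and let $Y^-$ be the flip of $g$ otherwise. We mark objects on $Y^-$ by a minus sign. We require that:
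\begin{enumerate}
\item $g$ is an isomorphism at $o$, so that $Y^-$ is a model;
\item $E\cap\Sigma\neq\emptyset$ and $E^-\cap\Sigma^-=\emptyset$;
\item $\alpha:=A(\rho)>0$, where $\rho\in\qq^l$ is defined by $S_i+\rho_iE\equiv_g0$.
\end{enumerate}
\end{definition}

For $a\in\zz^{l+1}$ put $\deg a:=-a_0+\sum\rho_ia_i$, so that $D_a+(\deg a)E\equiv_g0$. A $g$-trivial divisor and its transform on $Y^-$ have the same pull-back to the graph of $Y\dashrightarrow Y^-$. We restrict this equality to the transform of $\Sigma$ and use $E^-\cap\Sigma^-=\emptyset$. For any $F\sim D_a$ whose support avoids $o$, we get
\begin{equation}\label{eq:compare}
F|_\Sigma+(\deg a)E|_\Sigma=F^-|_{\Sigma^-}
\end{equation}
after pulling back to a common model. Since $K_Y+S+\alpha E\equiv_g0$, the same argument shows that $(\Sigma,\Diff_\Sigma+\alpha E|_\Sigma)$ and $(\Sigma^-,\Diff_{\Sigma^-})$ are crepant birational.

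\begin{lemma}\label{lem:alpha}
Let $q$ be as in Lemma \ref{lem:model} and $m_0$ as in Theorem \ref{thm:tools}. For a meeting step we have $1/(qm_0)\leq\alpha\leq q$.
\end{lemma}

\begin{proof}
Let $e$ be the coefficient in $E|_\Sigma$ of one of its components. Then $e\geq1/q$. The divisor $q(K+S)$ is Cartier along $\Sigma$ and along $\Sigma^-$, and $(\Sigma^-,\Diff_{\Sigma^-})$ is klt. So $\alpha e\in\frac1q\zz$ and $0<\alpha e<1$.

Apply Theorem \ref{thm:tools}(2) to the model of Lemma \ref{lem:nef}. We get an lc pair $(X,B^+)$, with $m_0B^+$ Cartier, for which the $S_i$ are lc places. Since $x\in B^+$, the crepant pull-back of $B^+$ to $Y$ is at least $S+\frac1{m_0}E$. By adjunction $e\leq m_0$. The two bounds on $\alpha$ follow.
\end{proof}

\begin{proposition}\label{prop:translate}
There is $\theta=\theta(n,q)>0$ with the following property. For a meeting step, every $h\in N$ with
\[
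A(h)=0\qquad\text{and}\qquad \xi:=h+\theta\rho\in\rr^l_{>0}
\]
gives rise to a crepant divisor with center $x$. Different vectors $h$ give different divisors.
\end{proposition}

\begin{proof}
Let $z$ be a generic point of $g(E\cap\Sigma)$. Replace $Z$ by the spectrum of $R=\widehat\oo_{Z,z}$. This changes neither the divisors with center $z$ nor their log discrepancies. Let $k\subset R$ be a coefficient field, let $d=\dim R\geq l+1$, and let $\mathcal K$ be the fraction field of $R$. Differential forms are continuous and relative to $k$. Let $\Omega$ be the top form induced by a generator of $\omega_X$.

\medskip\noindent\emph{Step 1: the Cox ring.}
Put
\[
\mathcal C:=\bigoplus_{a\in\zz^{l+1}}H^0(Y,D_a)\chi^a .
\]
We say that $f\chi^a$ has \emph{class} $a$ and \emph{degree} $\deg a$. By Theorem \ref{thm:tools}(3), $\mathcal C$ is normal and Cohen--Macaulay. Let $s_0,\dots,s_l\in\mathcal C$ be the canonical sections of $E,S_1,\dots,S_l$. Let $\mathcal C_+$ and $\mathcal C_-$ be the ideals generated by the elements of positive and of negative degree. The complement of $V(\mathcal C_+)$ is
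\[
U=\Spec_Y\bigoplus_a\oo_Y(D_a),
\]
and $V(\mathcal C_+)$ has codimension at least two.

The locus $V(s)=V(s_0,\dots,s_l)$ is contained in $V(\mathcal C_-)$. Indeed, if $g$ is divisorial, then every element of negative degree is divisible by $s_0$. If $g$ is small, then the complement of $V(\mathcal C_-)$ is the analogue of $U$ over $Y^-$. There $E^-\cap\bigcap S_i^-$ is empty by \eqref{eq:connected}, which applies to $Y^-\to Z$ because $\alpha>0$.

Since $-E$ is ample, $E=g^{-1}g(E)$. By \eqref{eq:connected} again, $V(s)$ lies over $g(E)\cap g(\Sigma)=\{z\}$. Every class of degree zero has a multiple which is the class of a unit. It follows that $V(s)\setminus U$ is a single orbit of dimension $l$, hence of codimension $d+1\geq l+2$. The locus $V(s)\cap U$ has codimension $l+1$. So $s_0,\dots,s_l$ is a regular sequence, and all associated points of $\mathcal C/(s)$ lie in $U$.

\medskip\noindent\emph{Step 2: if $f\chi^a\notin(s)$, then $a\in M$ and $\deg a>-1$.}
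The scheme $\widetilde\Sigma=V(s_1,\dots,s_l)\cap U$ is Cohen--Macaulay and generically reduced. Its support is a minimal lc center. So it is normal. Let $F=\dv f+D_a\geq0$.

If $F$ contains $o$, then $f\chi^a$ vanishes on $\widetilde\Sigma$, so it lies in $(s)$ by Step 1. Hence $F$ avoids $o$, and in particular $a\in M$. If $\deg a\leq-1$, then \eqref{eq:compare} gives $F|_\Sigma\geq E|_\Sigma$. So $s_0$ divides $f\chi^a$ on $\widetilde\Sigma$, and again $f\chi^a\in(s)$.

\medskip\noindent\emph{Step 3: a Noether normalization.}
The divisor $-2qE$ is Cartier along $\Sigma$, and $-2qE-(K_Y+S)$ is ample by Lemma \ref{lem:alpha}. By effective base point freeness \cite{Kol93}, there is a multiple $m=m(n,q)$ of $2q$ such that $-mE|_\Sigma$ is free over $Z$. Its sections lift to $Y$. To see this, perturb $(Y,S)$ so that $\Sigma$ is the only lc center, and apply Nadel vanishing.

Choose units $x_1\chi^{a_1},\dots,x_l\chi^{a_l}$ whose classes span the kernel of $\deg$ over $\qq$. Choose general sections $x_j\chi^{a_j}$ of $-mE$ for $l<j\leq d$. From now on $a_j$ denotes these classes; all of them lie in $M$. The last $d-l$ sections have no common zero on $E\cap\Sigma$, which has dimension $d-l-1$. Hence $\mathcal C/(s,x_{l+1}\chi^{a_{l+1}},\dots,x_d\chi^{a_d})$ is finite over the Laurent polynomial ring in the chosen units.

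Let $\mathcal B=\bigoplus\mathcal B_a\chi^a\subset\mathcal C$, where $\mathcal B_a$ consists of the formal $k$-linear sums of the monomials $x^\gamma$ satisfying
\begin{equation}\label{eq:monomials}
\gamma_j\geq0\ \text{ for }j>l,\qquad \mu:=a-\sum\gamma_ja_j\in\zz^{l+1}_{\geq0}.
\end{equation}
Thus $\mathcal B$ is the ring generated over $k$ by the $s_i$, the $x_j\chi^{a_j}$ and the inverses of the units, completed in each class. By the graded Nakayama lemma, $\mathcal C$ is finite over $\mathcal B$. By dimension, these generators are independent, so $\mathcal B$ is regular. Hence $\mathcal C$ is free over $\mathcal B$.

Let $y_p\chi^{b_p}$ be a homogeneous basis. The $y_p$ form a basis of $\mathcal K$ over the fraction field $\mathcal K_0$ of $\mathcal B_0$. By Step 2, $b_p\in M$ and $\deg b_p>-1$.

\medskip\noindent\emph{Step 4: duality.}
Write $\Omega=J\,d\log x_1\wedge\dots\wedge d\log x_d$ with $J\in\mathcal K$, and put
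\[
\kappa:=(1,A_1,\dots,A_l)+\sum_j a_j\in M.
\]
The divisor of $\Omega$ on $Y$ is $\sum(A_i-1)S_i$. So the form $\prod_{i\geq1} s_i^{1-A_i}\cdot\Omega\wedge d\log\chi$ generates $\omega_{\mathcal C}$. Dividing it by the standard generator of $\omega_{\mathcal B}$, we find that
\[
f\chi^a\longmapsto\frac{\Tr_{\mathcal K/\mathcal K_0}(Jf)}{x_1\cdots x_d}\,\chi^{a-\kappa}
\]
freely generates the $\mathcal C$-module ${\rm Hom}_{\mathcal B}(\mathcal C,\mathcal B)$.

Let $y_p^*$ be the basis of $\mathcal K$ dual to $y_p$ for the pairing $\Tr(Jff')$. Then the elements $x_1\cdots x_d\,y_p^*\chi^{\kappa-b_p}$ form another basis of $\mathcal C$ over $\mathcal B$. We have $\deg\kappa\leq C:=q+nm$. By Step 2, the elements of both bases have degrees between $-1$ and $C+1$. We set
\[
\theta:=\frac1{2C+3}.
\]

\medskip\noindent\emph{Step 5: a valuation on $\mathcal K_0$.}
Let $h$ be as in the statement. For $a\in\zz^{l+1}$ put $\langle a\rangle:=a\cdot(1,h)$. This is an integer if $a\in M$. Define $u(x^\gamma):=-\sum\gamma_j\langle a_j\rangle$. For a monomial as in \eqref{eq:monomials},
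\begin{equation}\label{eq:key}
u(x^\gamma)+\langle a\rangle=\langle\mu\rangle
=(1-\theta)\mu_0+\sum_{i\geq1}\xi_i\mu_i+\theta m\sum_{j>l}\gamma_j-\theta\deg a .
\end{equation}
Taking $a=0$, we see that $u$ defines a $\zz$-valued monomial valuation on $\mathcal K_0$, centered at the closed point of $\mathcal B_0$.

Now let $a\in M$ with $\deg a<2C+3$. The right hand side of \eqref{eq:key} is greater than $-1$, and the left hand side is an integer. So
\begin{equation}\label{eq:rounded}
u\geq-\langle a\rangle\quad\text{on }\mathcal B_a.
\end{equation}

Define $\nu$ on $\mathcal K$ by
\[
\nu\Big(\sum_p\beta_py_p\Big):=\min_p\big(u(\beta_p)-\langle b_p\rangle\big),\qquad\beta_p\in\mathcal K_0 .
\]
Expanding in the basis and using \eqref{eq:rounded}, we get $\nu(f)\geq-\langle a\rangle$ whenever $f\chi^a\in\mathcal C$, $a\in M$ and $\deg a\leq2C+2$. We use this twice.

First, applied to the products $y_py_{p'}$, it gives $\nu(ff')\geq\nu(f)+\nu(f')$ for all $f,f'\in\mathcal K$. So the eigenvalues of multiplication by $f$ have valuation at least $\nu(f)$. That is,
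\begin{equation}\label{eq:dominate}
u'\geq\nu\qquad\text{for every extension $u'$ of $u$ to $\mathcal K$.}
\end{equation}
Second, applied to the dual basis, and since $A(h)=0$, it gives
\begin{equation}\label{eq:dual}
\nu(y_p^*)\geq\langle b_p\rangle-1 .
\end{equation}

\medskip\noindent\emph{Step 6: the crepant divisor.}
Fix an extension $u'$ of $u$. It has the form $\lambda\ord_F$, where $\lambda\in\qq_{>0}$ and $F$ is a divisor with center $z$. In particular $F$ has center $x$ on $X$. The form $d\log x_1\wedge\dots\wedge d\log x_d$ has a simple pole along $F$, so $\lambda A_X(F)=u'(J)$.

By weak approximation, choose $f\in\mathcal K$ such that $-1<u'(f)\leq\lambda-1$ and $f$ has non-negative value for all other extensions of $u$. Write
\[
f/J=\sum_p\beta_py_p,\qquad\beta_p=\Tr(fy_p^*).
\]
By \eqref{eq:dominate} and \eqref{eq:dual}, $u(\beta_p)>\langle b_p\rangle-2$. Both sides are integers, so $u(\beta_p)\geq\langle b_p\rangle-1$. Thus $u'(f/J)\geq\nu(f/J)\geq-1$, and
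\[
\lambda A_X(F)=u'(J)\leq1+u'(f)\leq\lambda .
\]
Hence $F$ is crepant.

Finally, $F$ determines $u$ up to a scalar, and $u(x_d)=m$ fixes the scalar. The classes $a_j$ span $\qq^{l+1}$, so $u$ determines $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $A(N)=\zz$, we apply Lemma \ref{lem:count} to a vector $p\in N$ with $A(p)=1$, and obtain $c\iota$ crepant toroidal divisors. So assume that $A(N)\neq\zz$. In particular $E$ is not one of the $S_i$.

It suffices to find a meeting step. Indeed, we then have $A(\theta\rho)\geq\theta/(qm_0)$ by Lemma \ref{lem:alpha}. Lemma \ref{lem:count} with $p=\theta\rho$ gives $c\iota$ vectors $h$ to which Proposition \ref{prop:translate} applies.

Let $Y_0$ be the model of Lemma \ref{lem:nef}. By the negativity lemma, the fiber over $x$ is contained in $S$. So $t_1:=\ord_E(D)>0$. Moreover
\[
1=A_X(E)=A_{Y_0,S}(E)+t_1,
\]
so $t_1\leq1$. If the center of $E$ on $Y_0$ contained $o$, then $(\ord_ES_i)_i$ would be a vector of $N$ on which $A$ takes the value $t_1$. This would force $t_1=1$, which we have excluded. So the extremal extraction $Y_1\to Y_0$ of $E$ is a model. If the center of $E$ meets $\Sigma$, then $Y_1\to Y_0$ is a meeting step with $\alpha=t_1$.

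Otherwise $E\cap\Sigma=\emptyset$ on $Y_1$, and $-(D+t_1E)$ is nef. Run a $(-E)$-MMP over $X$ as follows. At each stage, take the largest $t\geq t_1$ such that $-(D+tE)$ is nef, and choose an extremal ray on which $D+tE$ is trivial and $E$ is positive. Such a ray is $(K+S)$-negative. The MMP ends with $-E$ nef. Then $E$ contains the fiber over $x$, so all the $S_i$ have been contracted.

Hence there is a first contraction $f\colon Y^-\to Z$ whose exceptional locus meets $\Sigma^-$. We still have $E^-\cap\Sigma^-=\emptyset$. As $E^-$ is $f$-ample, $f$ is finite on $\Sigma^-$. By Proposition \ref{prop:fibration}, $f$ is an isomorphism at $o$. So it contracts no $S_i$, and it is small.

Let $g\colon Y\to Z$ be the flip. A positive-dimensional fiber of $f$ which meets $\Sigma^-$ also meets $E^-$. Therefore $g(\Sigma)$ meets $g(E)$. Since $E=g^{-1}g(E)$, we get $E\cap\Sigma\neq\emptyset$. Thus $g$ is a meeting step with $\alpha=t>0$.
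\end{proof}

\section{Quotients of $(\epsilon,\delta)$-lc singularities}

We first construct the cones to which Theorem \ref{thm:criterion} applies.

\begin{proposition}\label{prop:cones}
Let $x'_j\in X'_j$ be a sequence of $n$-dimensional klt singularities with local volumes bounded below. Let $G_j$ be finite groups acting on them freely in codimension one, with Gorenstein quotients $x_j\in X_j$, and suppose that $|G_j|\to\infty$. After passing to a subsequence, there are $K,c>0$ and $\eta_j\to0$ such that $X_j$ has an $\eta_j$-dense maximal lc cone of height at most $K$ and index at least $c|G_j|$.
\end{proposition}

\begin{proof}
We pass to subsequences freely and often omit $j$.

\medskip\noindent\emph{Step 1: a torus.}
Let $(X_0,\xi)$ be the K-semistable degeneration of $X'$. It is Gorenstein and klt. By uniqueness of the minimizer, $G$ acts on $X_0$ and commutes with the torus $T_0$ generated by $\xi$. By Theorem \ref{thm:volumes}(3), there is an equivariant embedding $X_0\subset\mathbb A^e$, with $e$ fixed and with equations of bounded degree.

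By Jordan's theorem, $G\subset{\rm GL}_e$ has a normal abelian subgroup $G_1$ of bounded index. Choose coordinates $z_1,\dots,z_e$ diagonalizing $G_1$ and $T_0$. Consider the group of matrices which preserve $X_0$ and are scalar on each common eigenspace of $G_1$ and $T_0$. It is cut out of the diagonal torus by characters from a finite list, so we may assume that it does not depend on $j$. Let $T$ be its identity component, and let $L$ be the cocharacter lattice of $T$.

Then $T\supset T_0$, and $G_0:=G_1\cap T$ is normal of bounded index in $G$. The group $G$ normalizes $T$, and we may assume that it acts on $L$ through a fixed finite group $\overline G$. There are finitely many possible $T$-graded Hilbert series of $X_0$, so we may fix it too. It determines the weight $A\in L^\vee$ of a homogeneous generator of $\omega_{X_0}$. It also determines the ray of $\xi$, which is the unique minimizer of the normalized volume on the Reeb cone. So $A$ and $\xi$ are fixed, and they are $\overline G$-invariant.

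\medskip\noindent\emph{Step 2: valuations on $X'$.}
Lift the $z_i$ equivariantly to functions on $X'$. Let $F_p^0$ be $T$-homogeneous generators of bounded degree of the ideal of $X_0$. The completion of $X'$ is defined by series $F_p=F_p^0+(\text{terms of higher $\xi$-weight})$.

Only finitely many monomials have bounded $\xi$-weight. So there is a $\overline G$-invariant open convex cone $\Theta\ni\xi$ in the Reeb cone, independent of $j$, such that $F_p^0$ is the initial form of $F_p$ for all $\zeta\in\Theta$. For such $\zeta$, the graded ring of the $\zeta$-weight filtration of $X'$ is an $n$-dimensional quotient of the domain $\oo(X_0)$, so it equals $\oo(X_0)$. Hence the filtration is given by a valuation $v_\zeta$.

We have $A_{X'}(v_\zeta)=A(\zeta)$. For rational $\zeta$, the valuation $v_\zeta$ is a multiple of a Koll\'ar component. That component, with its different, is the quotient of $X_0$ minus its vertex by $\zeta$. The group $G$ permutes the $v_\zeta$ through $\overline G$.

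\medskip\noindent\emph{Step 3: the lattice.}
Let $M_j\subset L^\vee$ be the group of characters which are trivial on $G_0$, and let $L_j\supset L$ be its dual. Then $[L_j:L]=|G_0|$. By a diagonal argument, we may assume that each character lies either in almost all $M_j$ or in finitely many. Let $M_\infty$ be the group of characters of the first kind, and put $H:=M_\infty^\perp\subset L_\rr$.

The subspace $H$ is rational and $\overline G$-invariant. Since $X$ is Gorenstein, $A\in M_\infty$. For large $j$, the lattice $L_j$ pairs integrally with $M_\infty$, and therefore
\[
[L_j\cap H:L\cap H]\geq c_1|G_j|
\]
for some fixed $c_1>0$.

An element of $M_j$ whose restriction to $H$ is bounded differs from a bounded element of $M_j$ by an element of $M_\infty$. For large $j$ it thus vanishes on $H$. So the shortest nonzero vector of the dual of $L_j\cap H$ tends to infinity. Equivalently, the covering radius of $L_j\cap H$ in $H$ tends to zero.

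Fix a $\overline G$-invariant rational vector $w\in\Theta$, and put $V:=\rr w+H$ and $l:=\dim V$. Note that $V\cap\ker A=H$. Fix a $\overline G$-invariant rational polyhedral cone $\sigma$ of dimension $l$ whose nonzero vectors lie in $V\cap\Theta$. Fix a rational simplicial cone $\tau\subset\sigma$ of dimension $l$, so small and general that every element of $\overline G$ either fixes $V$ pointwise or moves $\tau\setminus\{0\}$ off itself.

\medskip\noindent\emph{Step 4: the boundary.}
Let $\Phi$ be a finite $\overline G$-invariant set of small rational linear forms on $L_\rr$, containing $0$, with $\sigma=\{\phi\geq0\text{ for all }\phi\in\Phi\}$. The weight $A$ lies in the interior of the weight cone of $X_0$, hence so do the $A+\phi$. For sufficiently divisible $r$, let $\mathfrak a$ be the ideal generated by the monomials in the $z_i$ of weights $r(A+\phi)$, $\phi\in\Phi$.

We claim that $(X_0,\mathfrak a^{1/r})$ is lc of rank $l$. Let $u$ be a $T$-invariant divisorial valuation on $X_0$. The GIT quotient of $X_0$ for the character $A$ is projective. So $u$ is the twist, by some $\zeta\in L_\qq$, of an invariant valuation $u_1$ centered in the semistable locus. Then
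\[
A_{X_0}(u)=A_{X_0}(u_1)+A(\zeta),\qquad u(\mathfrak a)\leq rA(\zeta).
\]
So the pair is lc. As $X_0$ is klt, $u$ is an lc place exactly when $u_1$ is trivial and $\zeta\in\sigma$. This proves the claim.

For rational nonzero $\zeta\in\sigma$, the Koll\'ar component of $\zeta$ has log discrepancy zero for both $(X_0,\mathfrak a^{1/r})$ and $(X',\mathfrak a^{1/r})$, and the two pairs induced on it coincide. By inversion of adjunction, $(X',\mathfrak a^{1/r})$ is lc of rank $l$.

The ideal $\mathfrak a$ is $G$-invariant. Replace $\mathfrak a^{1/r}$ by an average of many general members, and then average over $G$. This does not change the lc places. The result descends to an lc pair $(X,B)$ of rank $l$. The restrictions of the $v_\zeta$, $\zeta\in\sigma$, are lc places of it.

\medskip\noindent\emph{Step 5: the stratum.}
Choose a $\overline G$-invariant concave rational piecewise linear function on $L_\rr$, close to $A$, whose fan has $\tau$ as a cone. As in Step 4, it defines a $G$-invariant monomial ideal. The normalized blow-up of this ideal on $\mathbb A^e$ is a toric variety with $\tau$ in its fan. Let $W'\to X'$ be the normalized strict transform of $X'$.

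On the chart of $\tau$, divide each $F_p$ by a monomial of $F_p^0$. Its restriction to the closed orbit is then the corresponding equation of $X_0$. So the strict transform meets this orbit in a variety with generic point $o'$ of codimension $l$, and it does so transversally at $o'$. Thus $W'$ is toroidal at $o'$ with cone $\tau$, and its toroidal valuations there are the $v_\zeta$, $\zeta\in\tau$.

Let $o$ be the image of $o'$ in $W=W'/G$. By the choice of $\tau$, the $l$ rays of $\tau$ give distinct divisors $S_1,\dots,S_l$ on $W$, and these satisfy Definition \ref{def:cone}.

For $\zeta\in L_j\cap\tau$, the valuation $v_\zeta$ takes integer values on $G_0$-invariant functions. So $N\supset L_j\cap V$. In particular, fixed generators in $L$ of the rays of $\tau$ are integer multiples of the $\ord_{S_i}$. Since $A_X(S_i)\geq1$, both the height and these multiples are bounded. The assertions on the index and on the density now follow from Step 3.
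\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:volumes}(4), $\hvol(x',X')$ is bounded below. This is the only property of $X'$ that we use.

Suppose first that $X$ is Gorenstein, so that $\mld_x(X)=1$ and $\mathcal N(x,X)\geq1$. If the theorem fails, there is a sequence with $\mathcal N(x_j,X_j)/|G_j|\to0$. Then $|G_j|\to\infty$. Take the cones of Proposition \ref{prop:cones}, with indices $\iota_j\geq c|G_j|$. We have
\[
\iota_j\cdot\hvol(x_j,X_j)\geq c\cdot\hvol(x'_j,X'_j),
\]
which is bounded below. For large $j$, Theorem \ref{thm:criterion} bounds $\mathcal N(x_j,X_j)/|G_j|$ from below, a contradiction.

Now suppose that $\mld_x(X)<1$. Replace $X'$ by its index one cover, which is still Galois over $X$. This increases both $|G|$ and the local volume. Let $\Omega'$ be a generator of $\omega_{X'}$ on which $G$ acts by a character. Let $G$ act on the coordinate $t$ of $\mathbb A^1$ by the inverse character, and put
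\[
\widetilde X:=(X'\times\mathbb A^1)/G,
\]
with $\tilde x$ the image of $(x',0)$. The action is free in codimension one, and $\widetilde X$ is Gorenstein.

The minimizer of the local volume of $X'\times\mathbb A^1$ is unique, hence invariant under scaling of $t$. So it is obtained from a valuation $v$ on $X'$ by giving $t$ a weight $b>0$. Its normalized volume is
\[
(A_{X'}(v)+b)^{n+1}\operatorname{vol}(v)/b\geq\hvol(x',X').
\]
Hence the local volumes of the germs $X'\times\mathbb A^1$ are bounded below.

There are finitely many crepant divisors over $\widetilde X$, so they are invariant under scaling of $t$. An invariant divisorial valuation with center $\tilde x$ is determined by its restriction $u$ to $X$, which has center $x$, and by the weight $b>0$ of $t$. Its log discrepancy is $A_X(u)+b$. If $\Omega_X$ is a rational top form on $X$, then $t\,\Omega'/\Omega_X$ generates $\cc(\widetilde X)$ over $\cc(X)$. So the valuation is $\zz$-valued exactly when $u$ is $\zz$-valued and $A_X(u)+b\in\zz$.

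Therefore the crepant divisors with center $\tilde x$ correspond to the valuations $u=i\cdot\ord_E$, where $E$ has center $x$, $i$ is a positive integer, and $iA_X(E)<1$. There is at least one of them, and there are at most $\mathcal N(x,X)$. The Gorenstein case in dimension $n+1$ now gives
\[
\mathcal N(x,X)\geq\mathcal N(\tilde x,\widetilde X)\geq c\,|G|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
We have $c|G|\leq\mathcal N(x,X)\leq k/\epsilon$. So $\hvol(x,X)=\hvol(x',X')/|G|$ is bounded below. Apply Theorem \ref{thm:volumes}(4) and \cite[Theorem 1.1]{HLM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
By \cite{IR}, the crepant divisors over $\cc^n/G$ correspond to the conjugacy classes of age one. The center of the divisor attached to $g$ is the image of the fixed space of $g$. Apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
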